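\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conv}[theo]{Conventions}
\newtheorem{nota}[theo]{Notations}
\newtheorem{assu}[theo]{Assumptions}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\renewcommand{\qedsymbol}{Q.E.D.}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\crk}{corank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\hh{\mathfrak{h}}
\def\lv{\mathfrak{l}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\la{\lambda}
\def\e{\eta}
\def\om{\omega}
\renewcommand{\phi}{\varphi}
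\begin{document}
\title{Jordan parts of reduced bi-Poisson structures and the classical Gaudin systems on arbitrary orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reductive Lie algebra $\g$ act in a bihamiltonian way on a manifold with a Jordan bi-Poisson structure whose recursion operator $R$ has constant eigenvalues. The action need not be locally free, proper, or transitive on the spaces of symplectic leaves. We show that at a generic point reduction creates no new eigenvalues, and we compute the Jordan part of the reduced pencil under a condition which holds whenever $R$ is diagonalizable. The reduction is then Kronecker if and only if the $R$-invariant subspace generated by the tangent space to a generic orbit is coisotropic. It follows that the classical Gaudin system is completely integrable on every product of adjoint orbits, and that translation of the argument by any regular element gives a complete family on every orbit. We also obtain a classification-free proof of Elashvili's conjecture on the index of centralizers.
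\end{abstract}

\section{Introduction}

The subject of this paper is the construction of integrable systems by reduction of bi-Poisson structures. We decide when this construction gives a complete family of integrals, for actions of reductive Lie algebras with arbitrary stabilizers, and we apply the answer to the Gaudin systems. We begin by describing the problem and what is known about it.

At each point a pencil of Poisson bivectors $\e^\la=\la\e_1-\e_2$ splits into a Jordan part and a Kronecker part. If the Jordan part is generically absent, the pencil is called micro-Kronecker, and the Casimir functions of its members form a complete involutive family \cite{bols,z}. Panasyuk \cite{pan} proposed to obtain such pencils as quotients $M/G$ of dull ones, that is, of Jordan pencils whose recursion operator $R=\e_2\e_1^{-1}$ has constant eigenvalues $a_1,\ldots,a_N$. His main result \cite[Theorem 3.2]{pan} concerns hamiltonian actions which are locally free and are transitive on the space of symplectic leaves of each $\e^{a_j}$. It expresses kroneckerity as the equality of the indices of $\g$ and of the stabilizers of these leaves. The later criterion of Lompert and Panasyuk \cite{lp} also rests on local freeness. For proper actions Mykytyuk and Panasyuk \cite{mp2} pass to a locally free action of another group, after which the ranks of the exceptional bivectors still have to be computed.

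Let $\g$ be reductive, let $U_x$ be the tangent space to the orbit of $x\in M$, and put
\[
W_x=U_x+RU_x+R^2U_x+\cdots,\qquad Q_x=W_x^\perp/(W_x\cap W_x^\perp),
\]
where $\perp$ refers to $\om=\e_1^{-1}$. Our main result, Theorem \ref{main1}, says that at a generic point \emph{the Jordan blocks of the reduced pencil are those of $R$ on $Q_x$}. So the reduction is micro-Kronecker exactly when $W_x$ is generically coisotropic. Transitivity on the spaces of leaves gives $W_x=T_xM$, and therefore implies kroneckerity with no freeness assumption and no computation of indices. We need one condition on the poles of the moment map. It is automatic if $R$ is diagonalizable, and also if $\g$ is compact and the $a_j$ are real. Without it we still prove that the reduced pencil has no eigenvalues other than the $a_j$ and that coisotropy is necessary. Examples show that neither this condition nor reductivity can be dropped from the criterion.

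The principal application is to the Gaudin system on a product $O_1\times\cdots\times O_N$ of adjoint orbits. Its integrals are the invariant polynomials of $\sum_jx_j/(\la-a_j)$. Completeness was proved in \cite[Theorem 4.4]{pan} for admissible products, on which in particular the diagonal action is generically locally free; see also \cite{y2} for generic orbits. For the related Hitchin systems, integrability has been studied with arbitrary residue classes for $\mathrm{GL}_n$ \cite{ll}, with nilpotent residues in types B and C \cite{www}, and for parahoric bundles \cite{bkv}. We treat all reductive $\g$ and all orbits, and we allow a constant term in the Lax matrix.

With one orbit and a constant term $c$ one gets the argument translation method. Panyushev and Yakimova \cite[Section 2]{py} ask on which orbits it is complete. For an arbitrary regular $c$ they prove completeness on regular and on semisimple orbits. They reach all orbits for generic $c$, using Elashvili's conjecture $\ind\g^x=\rk\g$. That conjecture is a theorem \cite{y1,dg,cm}, but the proofs known to us use the classification and, for some orbits, a computer. We do not use it, and it comes out as a corollary.

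The proofs are based on one fact: the pullback of the Kirillov form by an isospectral family of maps to $\g$ depends holomorphically on the parameter, even where the orbit degenerates (Proposition \ref{cont}). The idea of conjugating such a family into a Borel subalgebra comes from Ginzburg's work on the global nilpotent cone \cite{gin}. The idea of writing a symplectic form as a sum of residues in the spectral parameter is familiar from Krichever and Phong \cite{kp}.

In summary, we believe the following to be new: 1) the description of the Jordan part of the reduction, and the resulting criterion; 2) the integrability of the Gaudin systems on all products of orbits in all types, with all level sets lagrangian; 3) the completeness of argument translation for every regular element on every orbit; 4) the uniform proof of Elashvili's conjecture, and its extension to pairs of orbits.

Section \ref{s1} deals with isospectral families. Section \ref{s2} collects the linear algebra of pencils. Section \ref{s3} contains the main theorem and the examples that delimit it. Section \ref{s4} is devoted to the Gaudin systems.

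\section{Isospectral families and the Kirillov form}\label{s1}

\begin{conv}\label{conv}
Manifolds are complex and connected, and maps are holomorphic; for the real case see Remark \ref{real}. We fix a connected reductive algebraic group $G$ with Lie algebra $\g$ of rank $r$, a Borel subgroup $B$ with Lie algebra $\bb$, and a nondegenerate invariant symmetric form $\langle\,,\rangle$ identifying $\g^*$ with $\g$. The centralizer of $y\in\g$ is $\g^y$, and $y$ is regular if $\dim\g^y=r$. Let $\chi=(f_1,\ldots,f_r)$ be homogeneous generators of $\C[\g]^G$. Recall that each fibre of $\chi$ is a finite union of orbits, that each orbit meets $\bb$, and that $\g^y$ is abelian for regular $y$ \cite{kos}.

A property holds \emph{generically} if locally it holds outside a proper analytic subset. The image of a manifold under a holomorphic map $f$ to an algebraic variety has irreducible Zariski closure. Hence:
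\begin{itemize}
\item[$(*)$] for a constructible set $C$, either $f(y)\in C$ generically or $f(y)\notin C$ generically.
\end{itemize}
\end{conv}

\begin{defi}
A map $\phi:Z\to\g$ is \emph{isospectral} if $\chi\circ\phi$ is constant. An \emph{isospectral family} over a domain $D\subset\PP^1$ is a map $\phi:Z\times D\to\g$ such that every $\phi_t=\phi(\cdot,t)$ is isospectral.
\end{defi}

By $(*)$, an isospectral map $\phi$ sends generic points to a single orbit $O$, and so sends $Z$ to $\overline O$. Thus $Z^\phi:=\phi^{-1}(O)$ is the connected dense open set on which $\ad\phi$ has maximal rank. On $Z^\phi$ we have the pullback of the Kirillov form $\sigma_y([\xi,y],[\zeta,y])=\langle y,[\xi,\zeta]\rangle$ of $O$. Explicitly,
\begin{equation}\label{kks}
\phi^*\sigma(v,w)=\langle\xi,d\phi(w)\rangle\quad\text{if}\quad d\phi(v)=[\xi,\phi].
\end{equation}
In particular $(c\phi)^*\sigma=c\,\phi^*\sigma$ for $c\in\C\setminus\{0\}$.

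The next lemma is known; part (b) is the isotropy statement in \cite[Theorem 3.3.7]{cg}. We include the short proof.

\begin{lemm}\label{gauge}
Let $\psi:Z\to\g$ be isospectral.
\begin{enumerate}
\item[(a)] If $g:Z\to G$ and $\phi=\Ad(g)\psi$, then $\phi^*\sigma=\psi^*\sigma-d\langle\psi,g^{-1}dg\rangle$.
\item[(b)] If $\psi(Z)\subset\bb$, then $\psi^*\sigma=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Put $\theta=g^{-1}dg$. Then $d\phi=\Ad(g)(d\psi+[\theta,\psi])$, so
\[
(\phi^*\sigma-\psi^*\sigma)(v,w)=-\langle d\psi(v),\theta w\rangle+\langle d\psi(w),\theta v\rangle+\langle\psi,[\theta v,\theta w]\rangle.
\]
This equals $-d\langle\psi,\theta\rangle(v,w)$, since $d\theta(v,w)=-[\theta v,\theta w]$.

(b) It suffices to work on some nonempty open subset of $Z^\psi$. So we may write $\psi=\Ad(g)y$ with a constant $y\in\bb$. By $(*)$ we may assume that $g$ takes values in one Bruhat cell. Then $g=unb$, where $n$ is constant, $b$ maps to $B$, and $u$ maps to the unipotent radical of $B$. We have
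\[
\langle y,g^{-1}dg\rangle=\langle\Ad(u^{-1})\psi,u^{-1}du\rangle+\langle y,b^{-1}db\rangle.
\]
Since $\langle\bb,[\bb,\bb]\rangle=0$, the first summand vanishes and the second is closed. Now apply (a) to the constant map $y$.
\end{proof}

\begin{lemm}\label{lift}
Let $\phi:Y\to\g$ be a map and $H\subset Y$ an irreducible hypersurface. There are a smooth point of $H$ and an integer $k\ge1$ with the following property. Let $y_1,\ldots,y_n$ be coordinates centred at this point with $H=\{y_1=0\}$, and put $\pi(s,y_2,\ldots,y_n)=(s^k,y_2,\ldots,y_n)$. Then $\phi\circ\pi=\Ad(g)\psi$ for some holomorphic germs $g:(\C^n,0)\to G$ and $\psi:(\C^n,0)\to\bb$.
\end{lemm}

\begin{proof}
We use Remmert's proper mapping theorem and normalization \cite{gr}. By the former, if an analytic set is mapped properly onto an irreducible one, then so is one of its components.

The closed analytic set $\{(y,gB)\mid\phi(y)\in\Ad(g)\bb\}\subset Y\times G/B$ projects properly onto $Y$. Among its irreducible closed analytic subsets which project onto $Y$, choose one, $X$, of least dimension. Embed $G/B$ in a projective space. If $\dim X>\dim Y$, all fibres of $X\to Y$ have positive dimension and therefore meet every hyperplane $\Pi$. Taking $\Pi$ with $X\not\subset Y\times\Pi$, we find a component of $X\cap(Y\times\Pi)$ which contradicts minimality. Hence $\dim X=\dim Y$.

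Let $\widetilde X$ be the normalization of $X$, let $q:\widetilde X\to Y$ be the projection, and let $H'$ be a component of the hypersurface $q^{-1}(H)$ which maps onto $H$. The singular locus of $\widetilde X$ has codimension at least two. So at a generic point of $H'$ both $\widetilde X$ and the reduced hypersurface $q^{-1}(H)$ are smooth, and $q|_{H'}$ is a local biholomorphism to the smooth part of $H$. Near such a point $y_1\circ q=s^k$ for a suitable local equation $s$ of $H'$. The functions $s,y_2\circ q,\ldots,y_n\circ q$ are coordinates in which $q=\pi$. A local lift to $G$ of the map $\widetilde X\to G/B$ is the required $g$.
\end{proof}

The following proposition is the main tool of the paper. Note that the dimension of the orbit attached to $\phi_t$ may drop for special $t$.

\begin{propo}\label{cont}
Let $\phi:Z\times D\to\g$ be an isospectral family. There are 2-forms $\Omega_t$ on $Z$, holomorphic jointly in $(z,t)\in Z\times D$, such that $\Omega_t=\phi_t^*\sigma$ on $Z^{\phi_t}$ for every $t\in D$.
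\end{propo}

\begin{proof}
We may assume that $D$ is a disc with coordinate $t$. Let $Y^\circ\subset Y=Z\times D$ be the set where $\ad\phi$ has maximal rank. If $(z,t)\in Y^\circ$, then $z\in Z^{\phi_t}$. So in local coordinates $z_i$ on $Z$ the linear equations $[\xi_i,\phi]=\partial\phi/\partial z_i$ are solvable at all points of $Y^\circ$. By Cramer's rule and (\ref{kks}), the forms $\phi_t^*\sigma$ on $Y^\circ$ define a family $\Omega=\sum_{i<l}\Omega_{il}(z,t)\,dz_i\wedge dz_l$ which is meromorphic on $Y$.

Let $H\subset Y$ be an irreducible hypersurface. Take $\pi,g,\psi$ from Lemma \ref{lift} and consider the holomorphic 2-form
\[
\beta=-d\langle\psi,g^{-1}dg\rangle.
\]
Over $Y^\circ\setminus H$ the map $\pi$ is a local biholomorphism. There Lemma \ref{gauge} shows that $\pi^*\Omega$ and $\beta$ agree on the level sets of $t\circ\pi$. Hence
\[
\pi^*(dt\wedge\Omega)=d(t\circ\pi)\wedge\beta
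\]
is holomorphic. A form with a pole along $H$ cannot have a holomorphic pullback: for $p\ge1$, both $\pi^*y_1^{-p}=s^{-kp}$ and $\pi^*(y_1^{-p}dy_1)=ks^{k-1-kp}ds$ have poles. So $H$ is not a component of the polar set of $dt\wedge\Omega$. Since $H$ was arbitrary, $\Omega$ is holomorphic on $Y$.

Now fix $t_0$ and take $H=Z\times\{t_0\}$. Then we can take $\pi(z,s)=(z,t_0+s^k)$, with $z$ in an open set $Z'\subset Z$. The equality $\Omega_{t_0+s^k}=\beta|_{Z'\times\{s\}}$ holds on a dense set, and by continuity it holds for $s=0$. By Lemma \ref{gauge}, $\beta|_{Z'\times\{0\}}=\phi_{t_0}^*\sigma$ on $Z'\cap Z^{\phi_{t_0}}$. The identity theorem gives $\Omega_{t_0}=\phi_{t_0}^*\sigma$ on all of $Z^{\phi_{t_0}}$.
\end{proof}

For poles of higher order we use a condition which is customary in the theory of irregular Higgs bundles, cf.\ \cite{boa}.

\begin{defi}\label{good}
A meromorphic $\g$-valued germ $\phi(t)$ at $t=0$ is \emph{good} if there are a holomorphic germ $g(t)\in G$ and a Cartan subalgebra $\hh$ such that the coefficients of $t^{-k}$, $k\ge2$, in $\Ad(g)\phi$ all lie in $\hh$.
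\end{defi}

\begin{rema}\label{levi}
A germ with at most a simple pole is good, whatever its residue. For poles of bounded order, goodness is a constructible condition on the polar part, by Chevalley's theorem on images.

Let $s$ be semisimple, let $\lv=\g^s$, and let $L\subset G$ be the corresponding connected subgroup. The map
\begin{equation}\label{slice}
\lv^\perp\times\lv\to\g,\qquad (u,y)\mapsto\Ad(e^u)y
\end{equation}
is biholomorphic near $(0,s)$. So if $t^m\phi$ is holomorphic and equals $s$ at $t=0$, then
\begin{equation}\label{split}
\phi=\Ad(e^u)(st^{-m}+\phi'),
\end{equation}
where $u$ and $t^{m-1}\phi'$ are holomorphic and $\phi'$ takes values in $\lv$. This works with parameters. It also works within the Lie algebra of a compact group, where every element is semisimple. By induction on $m$, a germ whose Laurent coefficients lie in a compact real form of $\g$ is good.
\end{rema}

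\begin{propo}\label{pole}
Let $\phi$ be an isospectral family over a punctured disc about $t=0$. Suppose that $t^m\phi$ extends holomorphically to $t=0$ for some $m\ge1$, and that all the germs $\phi(z,\cdot)$ are good. Then, near some point of $Z\times\{0\}$, we have $\phi=\Ad(g)\psi$, where $g$, $d\psi_t$ and $\psi_t^*\sigma$ all extend holomorphically to $t=0$.
\end{propo}

\begin{proof}
We use induction on $m$, for all reductive algebras at once. The map $(t^m\phi)|_{t=0}$ is isospectral. After shrinking $Z$ and conjugating by a map $Z\to G$, we may assume that it is a constant $s$.

Let $m=1$. Then $d\phi_t$ is holomorphic at $t=0$. By Proposition \ref{cont}, $t\,\phi_t^*\sigma=(t\phi_t)^*\sigma$ extends holomorphically and vanishes at $t=0$. So $\psi=\phi$ will do.

Let $m\ge2$. Goodness implies that $s$ is semisimple, and by (\ref{split}) we may assume that $\phi=st^{-m}+\phi'$. The family $\phi'$ is isospectral in $\lv$, because $\C[\lv]^L$ is integral over the restriction of $\C[\g]^G$ and $Z$ is connected.

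We claim that each germ $\phi'(z,\cdot)$ is good in $\lv$. Take $g$ and $\hh$ as in Definition \ref{good} for $\phi(z,\cdot)$. Conjugating $\hh$, we may assume that $g(0)=1$, and then $s\in\hh\subset\lv$. Write $g=e^ul$ with $u(t)\in\lv^\perp$, $l(t)\in L$, $u(0)=0$, $l(0)=1$. The map (\ref{slice}) sends the curve $(u,\Ad(l)t^m\phi)$ to a curve congruent modulo $t^{m-1}$ to some curve $h(t)\in\hh$, and it sends $(0,h)$ to $h$. Since it is locally biholomorphic, $\Ad(l)t^m\phi\equiv h$ modulo $t^{m-1}$. This proves the claim.

By induction, $\phi'=\Ad(g')\psi'$ with $g'$ taking values in $L$ and with the stated properties. Put $\psi=st^{-m}+\psi'$. Since $s$ is central in $\lv$, we have $\phi=\Ad(g')\psi$, and $\psi_t^*\sigma=(\psi_t')^*\sigma$ by (\ref{kks}).
\end{proof}

\section{Preliminaries on pencils and bi-Poisson structures}\label{s2}

Let $C_1,C_2:E\to E^*$ be skew forms on a finite-dimensional vector space. Put $C^\la=\la C_1-C_2$ and $C^\infty=C_1$. A point $\la\in\PP^1$ is an \emph{eigenvalue} of this pencil if the rank of $C^\la$ is not maximal. Annihilators are denoted by a superscript $0$. We need the following consequences of the Jordan--Kronecker normal form.

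\begin{theo}[\cite{th}; see also \cite{bz}]\label{jk}
There is a decomposition $E=E_J\oplus E_K$, orthogonal for all $C^\la$, such that $C^\la|_{E_J}$ is nondegenerate for almost all $\la$ and $C^\la|_{E_K}$ has the same rank for all $\la\in\PP^1$. The pencil on $E_J$ is unique up to isomorphism. When $\la$ runs over any infinite set of non-eigenvalues, the kernels of $C^\la$ span one and the same subspace $\Lambda\subset E_K$. This subspace is maximal isotropic in $E_K$ for every $C^\la$, $\la\in\PP^1$.
\end{theo}

\begin{defi}
The pencil on $E_J$ is the \emph{Jordan part}. The pencil $C^\la$ is \emph{Kronecker} if $E_J=0$. If $\infty$ is not an eigenvalue, we put $S=(C_1|_{E_J})^{-1}C_2|_{E_J}$.

For an operator $T$, a number $a$ and $k\ge1$, let $r_k(T,a)$ be the rank of $(T-a)^{k-1}$ on the generalized $a$-eigenspace of $T$. These numbers determine the Jordan form of $T$.
\end{defi}

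If $\la\in\C$ is not an eigenvalue and $v,w\in\Lambda^0\subset E^*$, then $v=C^\la\alpha$ for some $\alpha\in E$. The number
\[
\Theta^\la(v,w)=w(\alpha)
\]
does not depend on the choice of $\alpha$. The Jordan part can be read off from the poles of $\Theta^\la$.

\begin{lemm}\label{theta}
The form $\Theta^\la$ is rational in $\la$. If it tends to zero as $\la\to\infty$, then $\infty$ is not an eigenvalue, and for all $a\in\C$ and $k\ge1$ the coefficient of $(\la-a)^{-k}$ in its Laurent expansion at $a$ has rank $r_k(S,a)$.
\end{lemm}

\begin{proof}
The $E_K$-component of $\alpha$ is $C^\la$-orthogonal to $\Lambda$, so it lies in $\Lambda$ and is annihilated by $w$. Hence $\Theta^\la$ is the pullback of $(C^\la|_{E_J})^{-1}$ under the surjection $\Lambda^0\to E_J^*$. Suppose that this inverse tends to zero. Then $\la(C^\la|_{E_J})^{-1}$ has a limit, which is inverse to $C_1|_{E_J}$. The last assertion follows from $(C^\la|_{E_J})^{-1}=(\la-S)^{-1}(C_1|_{E_J})^{-1}$.
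\end{proof}

\begin{defi}[cf.\ \cite{pan,z}]
A \emph{bi-Poisson structure} on $M$ is a pencil of Poisson bivectors $\e^\la=\la\e_1-\e_2$, $\e^\infty=\e_1$; we allow $\e_1$ and $\e_2$ to be proportional. It is \emph{micro-Kronecker} if it is Kronecker at generic points. It is \emph{dull} if $\e_1$ is inverse to a symplectic form $\om$ and the spectrum of $R=\e_2\e_1^{-1}$ lies in a fixed finite set $A=\{a_1,\ldots,a_N\}\subset\C$.
\end{defi}

\begin{nota}
Consider a dull structure. The operator $R$ is self-adjoint for $\om$. Let $P_j$ be its spectral projection at $a_j$, and let $m_j\ge1$ be least with $(R-a_j)^{m_j}P_j=0$ on $M$. For $\la\in\C\setminus A$ the map $\e^\la$ is inverse to $v\mapsto\om^\la(v,\cdot)$, where
\begin{equation}\label{omega}
\om^\la=\om((\la-R)^{-1}\cdot,\cdot)=\sum_{j=1}^N\sum_{k=1}^{m_j}\frac{\om_{jk}}{(\la-a_j)^k},\qquad
\om_{jk}=\om((R-a_j)^{k-1}P_j\cdot,\cdot).
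\end{equation}
We write $\perp$ and $\perp_\la$ for orthogonal complements with respect to $\om$ and $\om^\la$.
\end{nota}

\section{A bihamiltonian action of a reductive Lie algebra on a dull structure}\label{s3}

\begin{assu}\label{assu}
Let $\g$ act by vector fields $\xi_M$ on a manifold $M$ with a dull bi-Poisson structure. We assume that the action is hamiltonian for every $\om^\la$, $\la\in\C\setminus A$. That is, there are maps $\mu_\la:M\to\g$ with
\begin{equation}\label{mom}
\om^\la(\xi_M,v)=\langle\xi,d\mu_\la(v)\rangle,\qquad d\mu_\la(\xi_M)=[\xi,\mu_\la].
\end{equation}
(For semisimple $\g$ this only means that the action preserves $\e_1$ and $\e_2$.) Equations (\ref{mom}) are linear in the pair $(\om^\la,\mu_\la)$, and each $\om_{jk}$ is a linear combination of finitely many $\om^\la$. So each $\om_{jk}$ has a moment map $\mu_{jk}$, and we may and do take
\[
\mu_\la=\sum_{j=1}^N\sum_{k=1}^{m_j}\frac{\mu_{jk}}{(\la-a_j)^k}.
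\]
Then $\mu=\sum_j\mu_{j1}$ is a moment map for $\om$. Let $\F$ be the finite-dimensional space spanned by the invariant functions $f_i\circ\mu_\la$.

For $x\in M$ let $\g_x$ be the stabilizer and $U_x=\{\xi_M(x)\mid\xi\in\g\}$. The \emph{reduced pencil} $(\e^\la)'_x$ is the restriction of $\e^\la_x$ to $U_x^0\subset T_x^*M$. Near a generic point the orbits form a foliation, and $(\e^\la)'$ is the projection of $\e^\la$ to the local space of orbits. We write $\Lambda_x,S_x,\Theta_x^\la$ for the objects of Section \ref{s2} attached to the reduced pencil. Finally, put
\[
W_x=\sum_{k\ge0}R^kU_x,\qquad Q_x=W_x^\perp/(W_x\cap W_x^\perp),
\]
and let $\bar R_x$ be the operator induced by $R$ on the symplectic space $Q_x$.
\end{assu}

\begin{defi}
The point $a_j$ is \emph{good} if the germ $t\mapsto\mu_{a_j+t}(x)$ is good for generic $x\in M$.
\end{defi}

The $\mu_{jk}$ are unique up to central constants, so their choice does not matter here. If $R$ is diagonalizable, then all $m_j=1$ and all $a_j$ are good. We can now state the main result.

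\begin{theo}\label{main1}
Under Assumptions \ref{assu} the following hold for generic $x\in M$.
\begin{enumerate}
\item[(a)] All eigenvalues of the reduced pencil lie in $A$, and
\[
\crk(\e^\la)'_x=\dim\g^{\mu(x)}-\dim\g_x\qquad\text{for all }\la\in\PP^1\setminus A.
\]
\item[(b)] We have $r_k(S_x,a_j)\ge r_k(\bar R_x,a_j)$ for all $j$ and $k$, with equality if $a_j$ is good.
\item[(c)] If all $a_j$ are good, in particular if $R$ is diagonalizable, then $S_x$ and $\bar R_x$ have the same Jordan form. In this case the reduced pencil is Kronecker at $x$ if and only if $W_x$ is coisotropic.
\item[(d)] The differentials of the functions in $\F$ span $\Lambda_x$, so $\F$ is involutive for every $\e^\la$. In the Kronecker case $\F$ is complete for every $(\e^\la)'$, $\la\in\PP^1$, and contains exactly $\frac12(\dim M-\dim G\mu(x))$ independent functions.
\end{enumerate}
\end{theo}

\begin{proof}
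We omit the subscript $x$ when no confusion can arise.

\emph{Step 1: proof of (d).} Call a pair $(x,\la)$ ordinary if $\ad\mu_\la(x)$ and $d_x(\chi\circ\mu_\la)$ both have the largest rank attained on $M\times(\C\setminus A)$. For such a pair the level set of $\chi\circ\mu_\la$ is smooth near $x$, with tangent space $\ker d_x(\chi\circ\mu_\la)$. On this level set $\mu_\la$ is isospectral, and it maps a neighbourhood of $x$ into one orbit. So $d\mu_\la$ maps the tangent space into $[\g,\mu_\la]=d\mu_\la(U)$. Since $\ker d\mu_\la=U^{\perp_\la}$ and $\chi\circ\mu_\la$ is invariant, we get
\begin{equation}\label{ker}
\ker d_x(\chi\circ\mu_\la)=U+U^{\perp_\la}.
\end{equation}
On the other hand,
\begin{equation}\label{cas}
\ker(\e^\la)'_x=\{\om^\la(u,\cdot)\mid u\in U\cap U^{\perp_\la}\}=(U+U^{\perp_\la})^0.
\end{equation}
So for an ordinary pair the differentials $d_x(f_i\circ\mu_\la)$ span $\ker(\e^\la)'_x$.

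Let $M^\circ$ consist of those $x$ for which $\dim d_x\F$ is maximal and $(x,\la)$ is ordinary for some $\la$. Its complement is a proper analytic subset. If $x\in M^\circ$, then $(x,\la)$ is ordinary for almost all $\la$, by rationality. Since any infinite set of values of $\la$ suffices to span $\F$, Theorem \ref{jk} gives $d_x\F=\Lambda_x$.

As in (\ref{cas}), the corank of $(\e^\infty)'_x$ is
\begin{equation}\label{cork}
\dim(U\cap U^\perp)=\dim\g^{\mu(x)}-\dim\g_x=\dim U-\dim G\mu(x).
\end{equation}
In the Kronecker case $\Lambda$ is maximal isotropic in $U^0$ for all members of the pencil, which is what completeness means. Its dimension is then half the sum of $\dim U^0$ and (\ref{cork}). This proves (d).

\emph{Step 2: a formula for $\Theta$.} Let $Z$ be a connected component of a common level set of $\F$ in $M^\circ$. It is a submanifold, and $\mu_\la|_Z$ is an isospectral family. For $x\in Z$ the annihilator of $\Lambda$ in $(U^0)^*=T_xM/U$ is $T_xZ/U$. We may therefore regard $\Theta^\la$ as a form on $T_xZ$.

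Let $(x,\la)$ be ordinary, with $\la$ not an eigenvalue, and let $v,w\in T_xZ$. By (\ref{ker}), $v=\xi_M+v'$ with $v'\in U^{\perp_\la}$, and then $d\mu_\la(v)=[\xi,\mu_\la]$. The covector $\alpha=\om^\la(v',\cdot)$ lies in $U^0$, and $\e^\la\alpha=v$ modulo $U$. Hence $\Theta^\la(v,w)=\om^\la(v',w)=\om^\la(v,w)-\langle\xi,d\mu_\la(w)\rangle$. By (\ref{kks}), at each $x\in Z$ and for almost all $\la$,
\begin{equation}\label{key}
\Theta^\la=\om^\la|_Z-(\mu_\la|_Z)^*\sigma.
\end{equation}

\emph{Step 3: proof of (a).} By (\ref{key}) and Proposition \ref{cont}, $\Theta^\la_x$ has no poles in $\C\setminus A$. The isospectral family $\la\mu_\la|_Z$ is holomorphic at $\la=\infty$. By the same proposition $\la\,(\mu_\la|_Z)^*\sigma$ stays bounded there, so $\Theta^\la_x\to0$. Now (a) follows from Lemma \ref{theta} and (\ref{cork}).

\emph{Step 4: the inequality in (b).} Since $(\la-R)^{-1}U\subset W$, we have $W^\perp\subset U^{\perp_\la}=\ker d\mu_\la$ for all $\la\in\C\setminus A$. Thus $W^\perp\subset T_xZ$, and $\Theta^\la=\om^\la$ on $W^\perp$ by (\ref{key}). So the coefficient of $(\la-a_j)^{-k}$ in $\Theta^\la$ restricts to $\om_{jk}|_{W^\perp}$. The rank of this restriction is $r_k(\bar R,a_j)$, and Lemma \ref{theta} gives the inequality.

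\emph{Step 5: the equality in (b).} Let $a_j$ be good. Put $t=\la-a_j$, and write $\equiv$ for equality modulo germs holomorphic at $t=0$. Apply Proposition \ref{pole} to small open pieces of the level sets $Z$ on which the germs are good. We obtain a dense set of points $x\in M$ near which, on the level set through $x$, we have $\mu_\la=\Ad(g)\psi$ with $g,\psi$ as in that proposition. Fix such an $x$.

For $v\in T_xZ$ put $\xi_v=dg(v)g^{-1}$ and $h_v=\Ad(g)\,d\psi_t(v)$. Both are holomorphic in $t$, and
\[
d\mu_\la(v)=[\xi_v,\mu_\la]+h_v.
\]
For small $t\ne0$ we can write $h_v=[\kappa,\mu_\la]$. Then (\ref{kks}) gives, for $w\in T_xZ$,
\begin{equation}\label{pol1}
\begin{split}
(\mu_\la|_Z)^*\sigma(v,w)&=\langle\xi_v+\kappa,d\mu_\la(w)\rangle\\
&=\langle\xi_v,d\mu_\la(w)\rangle-\langle\xi_w,h_v\rangle+\psi_t^*\sigma(v,w)
\equiv\langle\xi_v,d\mu_\la(w)\rangle.
\end{split}
\end{equation}
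Expand $\xi_v=\sum_{k\ge0}\xi_kt^k$ and define
\[
\hat v=\sum_{k<m_j}(R-a_j)^kP_j(\xi_k)_M\in W,\qquad v_0=P_jv-\hat v.
\]
The vector $v_0$ depends linearly on $v$, and $P_jv_0=v_0$. For $k\ge0$ the polar part of $t^k(\la-R)^{-1}$ at $t=0$ is $(\la-R)^{-1}(R-a_j)^kP_j$. So by (\ref{mom}),
\begin{equation}\label{pol2}
\om^\la(\hat v,u)\equiv\langle\xi_v,d\mu_\la(u)\rangle\qquad\text{for all }u\in T_xM.
\end{equation}
For $\zeta\in\g$ we obtain
\[
\om^\la(P_jv,\zeta_M)\equiv-\langle\zeta,d\mu_\la(v)\rangle\equiv-\langle\zeta,[\xi_v,\mu_\la]\rangle=\langle\xi_v,d\mu_\la(\zeta_M)\rangle\equiv\om^\la(\hat v,\zeta_M).
\]
Thus $\om^\la(v_0,\zeta_M)\equiv0$. This says that $\om((R-a_j)^kv_0,\zeta_M)=0$ for all $k\ge0$ and all $\zeta$, that is, $v_0\in W^\perp$. Now (\ref{key}), (\ref{pol1}) and (\ref{pol2}) yield
\[
\Theta^\la(v,w)\equiv\om^\la(v_0,w)=\om^\la(v_0,P_jw)=\om^\la(v_0,w_0),
\]
where the last equality holds because $\hat w\in W$. So the coefficient of $t^{-k}$ in $\Theta^\la$ is a pullback of $\om_{jk}|_{W^\perp}$, and $r_k(S,a_j)\le r_k(\bar R,a_j)$.

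We have proved the equality in (b) on a dense set. In local coordinates it is a constructible condition on the matrices of $\om_x$, of $R_x$ and of the map $\xi\mapsto\xi_M(x)$. By $(*)$ it holds generically.

Finally, (c) follows from (a) and (b), since $Q=0$ exactly when $W^\perp\subset W$.
\end{proof}

\begin{coro}\label{trans}
Suppose that all $a_j$ are good and that the action is locally transitive on the space of generic symplectic leaves of each $\e^{a_j}$, that is, $U_x+\im\e^{a_j}_x=T_xM$ generically. Then the reduction is micro-Kronecker.
\end{coro}

\begin{proof}
Since $\im\e^{a_j}=\im(R-a_j)$, every $R-a_j$ is surjective on $T_xM/W_x$. So $R$ has no eigenvalues on this space, and $W_x=T_xM$.
\end{proof}

Thus, for reductive $\g$ and good $a_j$, hypotheses (2) and (4) of \cite[Theorem 3.2]{pan} alone imply kroneckerity. Local freeness, hypothesis (3) and the equalities of indices are not needed.

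\begin{exa}
Transitivity is not necessary either. Let $M=M_1\times\cdots\times M_N$ be a product of hamiltonian $\g$-manifolds with the diagonal action, and let $R=a_j$ on $TM_j$. Then $W_x$ is the direct sum of the tangent spaces to the orbits in the factors. So the reduction is micro-Kronecker if and only if the generic orbits in each $M_j$ are coisotropic.
\end{exa}

\begin{rema}\label{real}
Real-analytic data can be complexified near any point, because only an action of the Lie algebra is involved. A proper analytic subset meets the real points in a nowhere dense set. So Theorem \ref{main1} and Corollary \ref{trans} apply to real reductive $\g$, with eigenvalues and goodness referring to the complexification. If $\g$ is the Lie algebra of a compact group, every real $a_j$ is good, by Remark \ref{levi} and $(*)$. Hence for compact $\g$ and real spectrum, part (c) holds for every Jordan type of $R$. This covers, for instance, the pencils on cotangent bundles of adjoint orbits studied in \cite{mp1}.
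\end{rema}

We end the section by showing that the two hypotheses of the criterion are needed.

\begin{exa}\label{bad}
(Goodness cannot be omitted.) Let $\g=\mathrm{sl}(6)$, written in $3\times3$ blocks, and put
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}d&0\\0&d\end{pmatrix},\qquad d=\mathrm{diag}(1,0,-1).
\]
The dual of $\g[\la]/(\la^2)$ is the space of polar parts $\nu=\nu_2\la^{-2}+\nu_1\la^{-1}$, and the coadjoint action $\xi\cdot\nu$ is the polar part of $[\xi,\nu]$. Let $M_1$ be the coadjoint orbit of $e\la^{-2}+y\la^{-1}$. On it put
\[
\om(\xi\cdot\nu,\zeta\cdot\nu)=\mathrm{res}\,\langle\nu,[\xi,\zeta]\rangle,\qquad R(\xi\cdot\nu)=(\la\xi)\cdot\nu.
\]
The forms $\om^\la=\la^{-1}\om+\la^{-2}\nu_2^*\sigma$ are closed, so this is a dull structure, and $\mu_\la=\nu$. Let $M=M_1\times O_2\times O_3$, where $O_2,O_3$ are regular semisimple orbits on which $R$ acts by distinct nonzero scalars $a_2,a_3$. The diagonal action is generically locally free and satisfies the transitivity condition of Corollary \ref{trans}. In particular $\mu$ is generically a submersion, and the corank in Theorem \ref{main1}(a) equals $5$.

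We show that at $\la=0$ the corank is at least $7$ wherever the action is locally free. After conjugation, $\nu=e\la^{-2}+y'\la^{-1}$ with $y'\in y+[\g,e]$. The space $[\g,e]$ consists of the block upper triangular matrices with opposite diagonal blocks. The subalgebra $\mathfrak k=\{\xi\in\g\mid\xi_M\in\im R\}$ is given by $[\xi,e]=0$ and $[\xi,y']\in[\g,e]$. So it consists of the matrices $\left(\begin{smallmatrix}p&q\\0&p\end{smallmatrix}\right)$ with $p$ diagonal and traceless, and $\dim\mathfrak k=11$. Define a skew form on $\mathfrak k$ by $\beta(\xi,\zeta)=\om(v_\xi,\zeta_M)$, where $Rv_\xi=\xi_M$.

Let $\xi,\zeta$ lie in the $9$-dimensional abelian subalgebra $\{p=0\}$. Then $[\xi,y']=[\kappa,e]$ for a block diagonal $\kappa$, and we may take $v_\xi=(\kappa\cdot\nu,\,[\xi,x_2]/a_2,\,[\xi,x_3]/a_3)$. This gives
\[
\beta(\xi,\zeta)=\langle y',[\kappa,\zeta]\rangle+\langle x_2/a_2+x_3/a_3,[\xi,\zeta]\rangle=0.
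\]
Hence $\rk\beta\le4$ and $\dim\ker\beta\ge7$. For $\xi\in\ker\beta$ the covector $\om(v_\xi,\cdot)$ vanishes on $U\cap\im R$. By changing $v_\xi$ by an element of $\ker R=(\im R)^\perp$, we can make it vanish on $U$. The bivector $-\e_2$ maps this covector to $-\xi_M\in U$, so it lies in the kernel of the reduced form at $\la=0$. That kernel therefore has dimension at least $7$, and the reduction is not micro-Kronecker.
\end{exa}

\begin{exa}
(Reductivity cannot be omitted.) The group of affine transformations of the line acts simply transitively on its open coadjoint orbit $O$. Let $M=O\times O$, with $R=a_j$ on the $j$-th factor. The diagonal action is free and is transitive on the spaces of leaves. But $\mu_\la(x)\in O$ for generic $(x,\la)$, so the reduced pencil on the two-dimensional quotient is of Jordan type. All the indices involved are zero. Hence for general groups the index criterion of \cite{pan} also needs an additional hypothesis.
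\end{exa}

\section{Main example: Gaudin systems on products of arbitrary adjoint orbits}\label{s4}

\begin{nota}\label{gaud}
Let $O_1,\ldots,O_N\subset\g$ be any adjoint orbits and let $a_1,\ldots,a_N$ be distinct numbers. On $M=O_1\times\cdots\times O_N$ take $\om=\sum_jx_j^*\sigma$, and let $R=a_j$ on $TO_j$. This is the dull structure of \cite[Section 4]{pan}. The diagonal action has the moment maps
\[
\mu_\la=\sum_j\frac{x_j}{\la-a_j},\qquad\mu=x_1+\cdots+x_N,
\]
and $\F$ is the space of Gaudin integrals.

The symplectic leaf $\Sigma$ of $\e^{a_j}$ through $x$ is obtained by fixing $x_j$. We have $U_x+T_x\Sigma=T_xM$ and $U_x\cap T_x\Sigma=\g^{x_j}\cdot x$. So restriction of covectors identifies $U_x^0$ with $(\g^{x_j}\cdot x)^0\subset T_x^*\Sigma$. It identifies $(\e^{a_j})'_x$ with the reduction of $\e^{a_j}|_\Sigma$ by $\g^{x_j}$.
\end{nota}

Our second result removes both admissibility conditions from \cite[Theorem 4.4]{pan} for reductive groups.

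\begin{theo}\label{main2}
For any orbits $O_1,\ldots,O_N$ the reduction of this bi-Poisson structure by the diagonal action is micro-Kronecker. The Gaudin integrals are complete for every reduced bivector, and the number of independent ones is
\[
\frac12\Big(\sum_j\dim O_j-\max_{x\in M}\dim G(x_1+\cdots+x_N)\Big).
\]
\end{theo}

\begin{proof}
The operator $R$ is diagonalizable and $G$ is transitive on each $O_j$. Apply Corollary \ref{trans} and Theorem \ref{main1}(d).
\end{proof}

We now add a constant term and describe all level sets. For $b\in\g$ let $\F_b$ be the span of the functions $f_i(b+\mu_\la)$ on $M$, so that $\F_0=\F$. Let $G^b$ be the centralizer of $b$ in $G$, and let $\bar\mu(x)\in(\g^b)^*$ be the restriction of $\langle\mu(x),\cdot\rangle$. For $c\in\g$ let $\A_c$ be the span of the functions $y\mapsto f_i(c+sy)$, $s\in\C$, on $\g$. This is the family of the argument translation method.

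\begin{theo}\label{twist}
Let $O_1,\ldots,O_N$ be arbitrary orbits.
\begin{enumerate}
\item[(a)] For every $b\in\g$ the family $\F_b$ is involutive on $(M,\om)$ and complete for the reduction by $\g^b$. The number of independent functions in it is $\frac12(\dim M-\max_x\dim G^b\bar\mu(x))$.
\item[(b)] For every regular $c\in\g$, each of the families $\F_c$ and $\F+\mu^*\A_c$ is complete and involutive on $(M,\om)$. Moreover, all their nonempty common level sets are isotropic of pure dimension $\frac12\dim M$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) After shifting $\la$ we may assume that all $a_j\ne0$. Apply Theorem \ref{main2} to the $N+1$ orbits $O_0'=Gb$ and $O'_j=-a_j^{-1}O_j$, with the points $a_0'=0$ and $a_j'=1/a_j$. Put $x_j=-a_jx_j'$. The leaf $\{x'_0=b\}$ of the bivector with parameter $a_0'$ carries the form $\sum_{j\ge1}(-a_j')^{-1}(x_j')^*\sigma=\om$. On this leaf the new moment maps satisfy
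\[
\la^{-1}\mu'_{1/\la}=b+\mu_\la.
\]
So the new Gaudin integrals restrict to $\F_b$. By $G$-invariance, the conclusions of Theorem \ref{main2} hold on a dense subset of the leaf. By \ref{gaud}, at such points $d_x\F_b$ is maximal isotropic in $(\g^b\cdot x)^0$ for $\om^{-1}$. As in (\ref{cork}), the corank of $\om^{-1}$ on this space is $\dim\g^b\cdot x-\dim G^b\bar\mu(x)$. This gives the stated number.

(b) Let $Z\to M$ be a holomorphic map along which all functions in $\F_b$ are constant. We pull all forms and maps back to $Z$. Then $\phi_\la=b+\mu_\la$ is an isospectral family over $\PP^1\setminus A$. Let $\Omega_\la$ be the forms given by Proposition \ref{cont}. Since $\phi_\infty$ is constant, $\Omega_\infty=0$. The family $(\la-a_j)\phi_\la$ equals $x_j$ at $\la=a_j$. By the same proposition, $\Omega_\la$ has at most a simple pole at $a_j$, with residue $x_j^*\sigma$. By Liouville's theorem,
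\begin{equation}\label{res}
\Omega_\la=\sum_j\frac{x_j^*\sigma}{\la-a_j},\qquad\text{and so}\qquad\om=\lim_{\la\to\infty}\la\Omega_\la\quad\text{on }Z.
\end{equation}

Let $b=c$ be regular. Then $\ad\phi_\la$ has constant rank near $\la=\infty$, and $d\phi_\la=O(\la^{-1})$. So in (\ref{kks}) we can take $\xi=O(\la^{-1})$. Hence $\Omega_\la=O(\la^{-2})$, and $\om=0$ on $Z$.

Let $b=0$. Proposition \ref{cont} for $\la\mu_\la$ at infinity, together with (\ref{res}), shows that $\om=\mu^*\sigma$ on $Z^\mu$. Suppose that the functions in $\mu^*\A_c$ are constant on $Z$ as well. For $N=1$ the family $\F_c$ is the restriction of $\A_c$ to the orbit. So the preceding paragraph, applied to the map $\mu$ from $Z^\mu$ to an orbit, gives $\mu^*\sigma=0$. Again $\om=0$ on $Z$.

Thus all level sets of both families are isotropic, and have dimension at most $\frac12\dim M$. The family $\F_c$ is involutive by (a). So is $\F+\mu^*\A_c$: indeed $\F$ and $\A_c$ are involutive by (a), and invariant functions commute with functions of $\mu$. Each family therefore defines a morphism of algebraic varieties whose image has dimension at most $\frac12\dim M$. Hence every component of every fibre has dimension at least $\frac12\dim M$, and all these bounds are equalities.
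\end{proof}

The first assertion of the next corollary answers the question of \cite[Section 2]{py} for all regular elements.

\begin{coro}
Let $c\in\g$ be regular. Then $\A_c$ is complete on every adjoint orbit. Moreover, whenever the reduction in Theorem \ref{main1} is micro-Kronecker, $\F+\mu^*\A_c$ is a complete involutive family on $(M,\om)$.
\end{coro}

\begin{proof}
The first assertion is Theorem \ref{twist}(b) with $N=1$. In the second, involutivity follows as above. After moving a generic $x$ slightly along its orbit, the differentials of $\mu^*\A_c$, restricted to $U_x$, span a space of dimension $\frac12\dim G\mu(x)$. The differentials of $\F$ vanish on $U_x$ and span a space of dimension $\frac12(\dim M-\dim G\mu(x))$. The two numbers add up to $\frac12\dim M$.
\end{proof}

In \cite{pan} the equality $\ind\g^{x_j}=\rk\g$ is a hypothesis. We can now reverse the implication. For $x,y\in\g$ let $(\g^x)^y$ be the stabilizer in $\g^x$ of the functional $\langle y,\cdot\rangle|_{\g^x}$, so that $\ind\g^x=\min_y\dim(\g^x)^y$.

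\begin{coro}\label{elash}
Let $O_1,O_2$ be any two adjoint orbits. For generic $(x,y)\in O_1\times O_2$,
\[
\dim(\g^x)^y=\dim\g^{x+sy}=\dim(\g^y)^x\qquad\text{for all }s\in\C\setminus\{0\}.
\]
In particular, $\ind\g^x=\rk\g$ for every $x\in\g$.
\end{coro}

\begin{proof}
Take $N=2$ and put $\delta=\dim(\g^x\cap\g^y)$. As $\la$ runs over $\PP^1\setminus\{a_1,a_2\}$, the ratio $s=(\la-a_1)/(\la-a_2)$ runs over $\C\setminus\{0\}$, and $\crk(\e^\la)'=\dim\g^{x+sy}-\delta$ as in (\ref{cork}). By \ref{gaud}, the coranks at $a_1$ and $a_2$ are $\dim(\g^x)^y-\delta$ and $\dim(\g^y)^x-\delta$. All these coranks coincide by Theorem \ref{main2}.

If $O_2$ is regular, then $\g^y$ is abelian and $\dim(\g^y)^x=r$. Fix $x$. By $G$-invariance, $\dim(\g^x)^y=r$ for all $y$ in a dense subset of each regular orbit, and hence in a dense subset of $\g$. The minimum defining $\ind\g^x$ is attained on a nonempty open set, so it equals $r$.
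\end{proof}

\begin{rema}
An adjoint orbit of a real reductive group is open in the set of real points of a complex orbit. Hence, for real $a_j$, $b$ and $c$, the kroneckerity and completeness statements of Theorems \ref{main2} and \ref{twist} hold on every product of real orbits.
\end{rema}

\end{document}
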